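\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\k}{\Bbbk}
\renewcommand{\O}{\mathscr{O}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\e}{\epsilon}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Supergroups and Harish-Chandra pairs]{Supergroups and Harish-Chandra pairs over an arbitrary commutative ring}
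\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that over every commutative ring the flat supergroups, affine or not, form a category equivalent to that of flat Harish-Chandra pairs. No splitting, freeness or torsion hypothesis is needed. We also give a necessary and sufficient condition on the ring for the equivalence to include all non-flat supergroups. A normal ring satisfies it exactly when its localizations at the maximal ideals of positive residue characteristic are valuation rings. Thus the unrestricted equivalence holds over $\mathbb{Z}$, and fails over $\mathbb{Z}[t]$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\k$ be a commutative ring, on which nothing is assumed.

The prefix ``super'' indicates a grading by $\mathbb{Z}/2$. Our superalgebras are commutative, and their odd elements square to zero. By a \emph{supergroup} we mean a group superscheme $\G$ over $\k$ in which the ideal sheaf generated by the odd sections is locally finitely generated. It need not be affine or flat. Every group superscheme locally of finite type is a supergroup. So, in particular, is every \emph{algebraic supergroup}, that is, the spectrum of a finitely generated Hopf superalgebra.

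A supergroup $\G$ determines a group scheme $G=\G_{ev}$, the odd cotangent module $W$ at the unit, and a quadratic map $q$ from odd to even tangent vectors. These data form a \emph{Harish-Chandra pair} (Definition \ref{def:HCP}), and we obtain a functor
\[
\P:\mathsf{SG}\longrightarrow\mathsf{HCP},\qquad \G\mapsto(G,W,q),
\]
from supergroups to pairs. We ask how far $\P$ is an equivalence.

For Lie supergroups the equivalence goes back to Kostant \cite{Kostant} and Koszul \cite{Koszul}. For algebraic supergroups it was proved by Carmeli and Fioresi \cite{CF} over algebraically closed fields of characteristic zero, and by Masuoka \cite{M} over fields of characteristic $\ne2$. Over the latter fields, Masuoka and Zubkov \cite[Theorem 12.10]{MZ} extended it to group superschemes locally of finite type.

Over rings, Masuoka and Shibata \cite{MS} proved the equivalence when $\k$ is $2$-torsion free, for the algebraic supergroups such that
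\begin{itemize}
\item[(a)] $\O(\G)$ splits as $\O(G)\ot\wedge(W)$;
\item[(b)] $W$ is free;
\item[(c)] the cotangent module of $G$ at the unit is finite projective;
\item[(d)] $\O(G)$ is flat.
\end{itemize}
Gavarini \cite{G} treated affine supergroups over any ring under (a)--(c), with $W$ of finite rank; see also the appendix of \cite{MS}. Later, Masuoka and Shibata \cite[Theorem 5.7]{MS2} deduced (a) from (b)--(d) for algebraic supergroups. All these results over rings assume affineness, (b) and (c). Note that (c) already excludes the finite flat group $\mu_p$ over $\mathbb{Z}$.

We remove these assumptions, and show what cannot be removed. Section \ref{sec:PBW} defines a class of modules, the \emph{PBW modules}, by two conditions of multilinear algebra. It contains all flat modules, and all modules over a Dedekind domain or a $\mathbb{Q}$-algebra. Our results are as follows.
\begin{itemize}
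\item[(I)] Over every ring, $\P$ is an equivalence between the supergroups and the pairs for which $W$ is a PBW module (Theorem \ref{thm:main}). The group scheme $G$ is arbitrary. This contains all the algebraic equivalences cited above.
\item[(II)] Over every ring, $\P$ is an equivalence between \emph{all} flat supergroups and the pairs with $G$ and $W$ flat (Theorem \ref{thm:flat}).
\item[(III)] $\P$ is an equivalence on the whole of $\mathsf{SG}$ if and only if every $\k$-module is a PBW module (Theorem \ref{thm:criterion}). For normal $\k$, this means that $\k_\m$ is a valuation ring for every maximal ideal $\m$ of positive residue characteristic. Over every other normal ring there are non-isomorphic algebraic supergroups with the same pair (Theorem \ref{thm:normal}).
\end{itemize}
For non-normal rings the criterion in (III) is exact, but we do not turn it into an explicit list of rings. The finiteness condition in our definition of supergroups cannot be omitted; see Remark \ref{rem:infinite}.

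Several ideas are borrowed. We realize the structure sheaf inside $\prod_n\O_G\ot W^{\ot n}$, as \cite{M,MS} do in the affine case, following Koszul. The points $e^{\xi v}$ and the squaring operation are used as in \cite{G,MS2}, and isomorphisms are detected on associated graded objects, as in \cite{MS,MZ}. The main difference is that we use no enveloping algebra, since the Lie superalgebra forgets the torsion of the cotangent module. We solve instead the equations $vv=q(v)$ directly for functions, degree by degree. This is dual in spirit to the Poincar\'e--Birkhoff--Witt theorem for Koszul algebras \cite{BG,PP}. Our examples of PBW modules parallel the known cases of that theorem for Lie algebras over rings \cite{Cohn,H}.

Section \ref{sec:prelim} fixes conventions, and Section \ref{sec:PBW} discusses PBW modules. Results (I), (II) and (III) are proved in Sections \ref{sec:equiv}, \ref{sec:flat} and \ref{sec:rings}, respectively.

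\section{Preliminaries}\label{sec:prelim}

\subsection{}\label{subsec:functions}
Modules, tensor products and $\Hom$ are over $\k$. The letter $R$ denotes a variable, purely even $\k$-algebra. The variables $\xi,\eta,\zeta,\xi_i$ are odd, while $\e,\e'$ are even with square zero.

For a module $W$, put $V(R)=\Hom(W,R)$. This functor is represented by the symmetric algebra $S(W)$. Let $U$ be a scheme and $M$ a module. By Yoneda's Lemma, the sections of $\O_U\ot S^{d_1}W\ot\dots\ot S^{d_n}W\ot M$ are the same as the maps
\[
U(R)\times V(R)^n\to R\ot M
\]
which are natural in $R$ and homogeneous of degree $d_i$ in the $i$-th argument from $V$. We will define and compare tensors by their values in this sense.

\subsection{}
Let $Y$ be a superscheme. We write $\I$ for the ideal sheaf generated by the odd sections, and $Y_{ev}$ for the closed subscheme it defines. If $\I$ is of finite type, it is nilpotent on every affine open set. There is a canonical surjection
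\begin{equation}\label{eq:gr}
\wedge_{\O_{Y_{ev}}}(\I/\I^2)\to\gr\O_Y=\bigoplus_n\I^n/\I^{n+1}.
\end{equation}
The $R[\xi]$-points lying over $y\in Y_{ev}(R)$ are the linear forms on $y^*(\I/\I^2)$.

\begin{lemma}\label{lem:gr}
\begin{itemize}
\item[(1)] Let $\varphi:B\to B'$ be a map of filtered superalgebras. Suppose that the filtration of $B$ is finite and that of $B'$ is separated. If there is a graded surjection $E\to\gr B$ whose composite with $\gr\varphi$ is bijective, then $E\simeq\gr B$ and $\varphi$ is bijective.
\item[(2)] Let $Y,Y'$ be superschemes with $\I$ of finite type, and suppose that \eqref{eq:gr} is bijective for $Y$. A morphism $Y\to Y'$ which is bijective on $R[\xi]$-points for all $R$ is an isomorphism.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Both $E\to\gr B$ and $\gr\varphi$ are bijective. Hence $\gr B'$ vanishes in high degrees, and the filtration of $B'$ is finite too. The claim follows.

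(2) The morphism induces isomorphisms on $Y_{ev}$ and on $\I/\I^2$. Apply (1) to the stalks.
\end{proof}

\subsection{}\label{subsec:tangent}
Let $\G$ be a supergroup and $G=\G_{ev}$. As $\I$ is of finite type and locally nilpotent, $\G$ is affine, or algebraic, exactly when $G$ is. Let $W$ be the pull-back of $\I/\I^2$ along the unit section. It is a finitely generated module, and
\[
V(R)=\operatorname{Ker}\big(\G(R[\xi])\to\G(R)\big),\qquad
\Lie(G)(R)=\operatorname{Ker}\big(G(R[\e])\to G(R)\big).
\]
We write $e^{\xi v}$ and $e^{\e x}$ for the points given by $v\in V(R)$ and $x\in\Lie(G)(R)$. We may substitute any odd element for $\xi$, and any even square-zero element for $\e$. Every $R[\xi]$-point of $\G$ is uniquely of the form $g\,e^{\xi v}$ with $g\in G(R)$. This gives a canonical isomorphism
\begin{equation}\label{eq:conormal}
\I/\I^2\simeq\O_G\ot W.
\end{equation}

\section{PBW modules}\label{sec:PBW}

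\subsection{}
Let $W$ be a module and $n\ge2$. The antisymmetrizer is
\[
\alt_n:\wedge^nW\to W^{\ot n},\qquad
w_1\wedge\dots\wedge w_n\mapsto\sum_\sigma\sgn(\sigma)\,w_{\sigma(1)}\ot\dots\ot w_{\sigma(n)}.
\]
For $1\le i<n$, let
\[
\mu_i:W^{\ot n}\to B_i=W^{\ot(i-1)}\ot S^2W\ot W^{\ot(n-i-1)}
\]
be the projection, and $N_i$ its kernel. In terms of Section \ref{subsec:functions}, $\mu_i$ restricts a multilinear function to $v_i=v_{i+1}$. Similarly, the projection to $W^{\ot n}/(N_i+N_j)$ restricts it to $v_i=v_{i+1}$, $v_j=v_{j+1}$. Put $L=\bigcap_{1<i<n-1}N_i$.

\begin{definition}
We call $W$ a \emph{PBW module} if the following hold.
\begin{itemize}
\item[(A1)] For every $n\ge2$ and every module $M$, the sequence
\[
0\to M\ot\wedge^nW\xrightarrow{\ \alt_n\ }M\ot W^{\ot n}\xrightarrow{\ (\mu_i)\ }\bigoplus_iM\ot B_i
\]
is exact.
\item[(A2)] For every $n\ge4$, we have $L\cap(N_1+N_{n-1})=L\cap N_1+L\cap N_{n-1}$.
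\end{itemize}
\end{definition}

The equality in (A2) is trivially true for $n=3$. Over a field, it is one of the distributivity conditions which characterize Koszul algebras \cite[Chapter 2]{PP}. Both conditions pass to filtered colimits, and both hold for $W$ if and only if they hold for all localizations $W_\m$. Condition (A1) is preserved by any base change.

\subsection{}
We give the main examples.

\begin{prop}\label{prop:examples}
A module $W$ is a PBW module in each of the following cases:
\begin{itemize}
\item[(1)] $W$ is a direct summand of a finite direct sum of cyclic modules;
\item[(2)] $W$ is flat;
\item[(3)] for every maximal ideal $\m$, either $\k_\m\supset\mathbb{Q}$, or the ideals of $\k_\m$ are totally ordered by inclusion.
\end{itemize}
\end{prop}
\begin{proof}
Consider the complex
\[
K_n(W):\quad 0\to\wedge^nW\to W^{\ot n}\to\bigoplus_iB_i\to\bigoplus_{i<j}W^{\ot n}/(N_i+N_j)\to\dots\to S^nW\to0.
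\]
It is the weight $n$ part of the normalized bar complex of $S(W)$, augmented by $\alt_n$. If it is contractible for all $n\ge 2$, then $W$ is a PBW module. Indeed, (A1) is clear. If $t\in L\cap(N_1+N_{n-1})$, then $(0,\dots,0,\mu_{n-1}t)$ is a cycle. So there is $s\in L\cap N_1$ with $t-s\in N_{n-1}$, which proves (A2).

For the polynomial ring $S=S(\mathbb{Z}^r)$, the Koszul resolution shows that $\operatorname{Tor}^S_j(\mathbb{Z},\mathbb{Z})$ is $\wedge^j\mathbb{Z}^r$, in weight $j$. Hence $K_n(\mathbb{Z}^r)$ is a bounded exact complex of free abelian groups. Its component $K^d$ of each multidegree $d=(d_1,\dots,d_r)$ is therefore contractible.

For $W=\bigoplus_{i=1}^r\k/\mathfrak a_i$ we have
\[
K_n(W)=\bigoplus_dK^d\ot_{\mathbb{Z}}\Big(\k\Big/\sum_{d_i>0}\mathfrak a_i\Big).
\]
This proves (1), since a retract of a contractible complex is contractible. Part (2) follows, because a flat module is a filtered colimit of finite free modules \cite[Tag 058G]{St}.

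For (3) we may suppose that $\k$ is local and $W$ is finitely presented. If the ideals are totally ordered, some entry of a presentation matrix divides all the others. The matrix can thus be diagonalized, and (1) applies. If $\k\supset\mathbb{Q}$, then $K_n(W)=W^{\ot n}\ot_{\mathbb{Q}[\mathfrak S_n]}(K^{(1,\dots,1)}\ot\mathbb{Q})$, which is contractible because $\mathbb{Q}[\mathfrak S_n]$ is semisimple.
\end{proof}

\section{Supergroups and Harish-Chandra pairs}\label{sec:equiv}

\subsection{}
Let $G$ be a group scheme and $W$ a finitely generated module. Suppose given a right, $R$-linear action $v\mapsto v^g$ of $G(R)$ on $V(R)=\Hom(W,R)$, natural in $R$. For $x\in\Lie(G)(R)$, define $v\triangleleft x$ by $v^{e^{\e x}}=v+\e\,(v\triangleleft x)$. We also write $x^g$ for the right adjoint action.

\begin{definition}\label{def:HCP}
A \emph{Harish-Chandra pair} $(G,W,q)$ consists of such $G$ and $W$, together with a natural map $q:V(R)\to\Lie(G)(R)$, homogeneous of degree $2$, such that
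\begin{itemize}
\item[(B1)] $q(v^g)=q(v)^g$, and
\item[(B2)] $v\triangleleft q(v)=0$
\end{itemize}
for all $R$, $v\in V(R)$ and $g\in G(R)$. A \emph{morphism} consists of a homomorphism $G\to G'$ and a natural linear map $V\to V'$, compatible with the actions and with $q$, $q'$. We denote this category by $\mathsf{HCP}$. A pair is \emph{algebraic} if $G$ is affine of finite type.
\end{definition}

Let $\G$ be a supergroup, with $G$ and $W$ as in Section \ref{subsec:tangent}. Define the action by $e^{\xi v^g}=g^{-1}e^{\xi v}g$. On points that are trivial modulo a square-zero ideal, the group law is additive. So $e^{\xi v}e^{\eta v}\equiv e^{(\xi+\eta)v}$ modulo $\xi\eta$, and there is a unique $q(v)$ such that
\begin{equation}\label{eq:q}
e^{\xi v}e^{\eta v}=e^{(\xi+\eta)v}\,e^{\xi\eta\,q(v)}\quad\text{in }\G(R[\xi,\eta]).
\end{equation}

\begin{lemma}
$\P(\G)=(G,W,q)$ is a Harish-Chandra pair, functorial in $\G$.
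\end{lemma}
\begin{proof}
Naturality, homogeneity, (B1) and functoriality follow from the uniqueness in \eqref{eq:q}. Put $c=e^{\xi\eta q(v)}$. By \eqref{eq:q}, both $e^{\xi v}(e^{\eta v}e^{\zeta v})$ and $e^{(\xi+\eta)v}e^{\zeta v}c$ equal
\[
e^{(\xi+\eta+\zeta)v}\,e^{(\xi\eta+\xi\zeta+\eta\zeta)q(v)}.
\]
On the other hand, $(e^{\xi v}e^{\eta v})e^{\zeta v}=e^{(\xi+\eta)v}c\,e^{\zeta v}$. Hence $c$ commutes with $e^{\zeta v}$, which is (B2).
\end{proof}

\begin{rem}\label{rem:compare}
Suppose that $\G$ is affine. Give $\Hom(\O(\G),R)$ the convolution product $(yz)(a)=y(a_{(1)})z(a_{(2)})$. Then $q(v)=v^2$ and $v\triangleleft x=vx-xv$. If $W$ and the cotangent module of $G$ are finite projective, then $q$ is determined by its values on $V(\k)$. These give the $2$-operation of \cite{G}, whose polarization is the bracket of odd elements. In the setting of \cite{MS} one has $q(v)=\frac12[v,v]$.
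\end{rem}

\subsection{}
Fix a pair $(G,W,q)$. Consider the monoid generated by the group $G(R)$ and the set $V(R)$, subject to $vg=gv^g$. Its elements are called \emph{words}. Each word is uniquely of the form $gv_1\cdots v_j$; we call $j$ its \emph{length}, and the $v_i$ its \emph{letters}.

Let $U\subset G$ be open, $M$ a module, and $0\le n\le\infty$. A family $f=(f_j)_{j\le n}$ with $f_j\in\Gamma(U,\O_G\ot W^{\ot j}\ot M)$ will be viewed as a function on the words of length $\le n$ with $g\in U(R)$. Its \emph{leading term} is the first non-zero $f_j$. For words $a,b$ and $x\in\Lie(G)(R)$, define $f(axb)$ by
\[
f(a\,e^{\e x}\,b)=f(ab)+\e f(axb).
\]
The \emph{defect} of $f$ is
\[
\partial f(a,v,b)=f(avvb)-f(a\,q(v)\,b).
\]
We say that $f$ is a \emph{Clifford function} if its defect vanishes whenever $avvb$ has length $\le n$.

By (B1), it is enough to test this on words $gv_1\cdots v_j$ with $v_i=v_{i+1}$. There the condition reads
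\begin{equation}\label{eq:system}
\mu_if_j=h_i(f)\qquad(1\le i<j),
\end{equation}
where $h_i(f)=f(gv_1\cdots v_{i-1}\,q(v_i)\,v_{i+2}\cdots v_j)$ depends only on $f_{j-2}$. Let $\A^{\le n}(U,M)$ be the module of Clifford functions. We omit $M$ if $M=\k$, and omit $n$ if $n=\infty$. From \eqref{eq:system} we get the following.

\begin{lemma}\label{lem:leading}
Assume (A1), and let $U$ be affine. The leading term $f_j$ of a Clifford function lies in $\O(U)\ot\wedge^jW\ot M$, embedded by $\alt_j$. For finite $n\ge1$, the kernel of $\A^{\le n}(U,M)\to\A^{\le n-1}(U,M)$ is $\O(U)\ot\wedge^nW\ot M$.
\end{lemma}

Let $w$ be a word of length $j$ and $S\subset\{1,\dots,j\}$. Write $w_S$ for the word obtained by deleting the letters in positions outside $S$, and $\xi_S$ for the increasing product of the $\xi_i$, $i\in S$. For $M=\k$ put
\[
f[w]=\sum_S\xi_S\,f(w_S)\in R[\xi_1,\dots,\xi_j].
\]
We multiply functions by the rule $(ff')[w]=f[w]\,f'[w]$. Explicitly,
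\[
(ff')(w)=\sum_S\pm f(w_S)f'(w_{S^c}),
\]
with the shuffle signs. The functions thus form a superalgebra, graded by the parity of the length. On leading terms the product is that of $\O(U)\ot\wedge(W)$.

In $(ff')(avvb)$, the terms in which the two letters $v$ go to different factors cancel in pairs. Comparing the remaining terms with $(ff')(a\,q(v)\,b)$ gives
\begin{equation}\label{eq:Leibniz}
\partial(ff')(a,v,b)=\sum\pm\big(\partial f(a',v,b')\,f'(a''b'')+f(a'b')\,\partial f'(a'',v,b'')\big).
\end{equation}
The sum runs over the distributions of the letters of $a$ and $b$ between the two factors. Hence $\A^{\le n}$ is a sheaf of superalgebras. If $f$ is an even Clifford function and $f_0$ is invertible, then $f$ has an inverse among all functions. This inverse is Clifford, by \eqref{eq:Leibniz} and induction on the length.

Now suppose that $(G,W,q)=\P(\G)$. For a local section $f$ of $\O_\G$, define $\tau f(gv_1\cdots v_j)$ to be the coefficient of $\xi_1\cdots\xi_j$ in $f(g\,e^{\xi_1v_1}\cdots e^{\xi_jv_j})$. It is natural, and homogeneous of degree $1$ in each $v_i$.

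\begin{lemma}\label{lem:Taylor}
$\tau:\O_\G\to\A$ is a map of sheaves of superalgebras. If $W$ satisfies (A1), then $\tau$ is an isomorphism, $\gr\O_\G=\O_G\ot\wedge(W)$, and $\O_\G(U)\to\A^{\le n}(U)$ is surjective for all affine $U$ and all $n$.
\end{lemma}
\begin{proof}
Setting some of the $\xi_i$ to zero, we see that $(\tau f)[w]=f(g\,e^{\xi_1v_1}\cdots e^{\xi_jv_j})$. So $\tau$ is multiplicative.

Suppose that two adjacent factors are $e^{\xi v}e^{\eta v}$. By \eqref{eq:q} we may replace them with $e^{\zeta v}e^{\e q(v)}$, and then substitute $\zeta=\xi+\eta$, $\e=\xi\eta$. Since $\zeta\e$ goes to zero, the coefficient of $\xi\eta$ comes only from the term in $\e$. Thus $\tau f$ is Clifford.

The term $(\tau f)_0$ is the restriction of $f$ to $G$, and on $\I$ the term $(\tau f)_1$ gives \eqref{eq:conormal}. Assume (A1), and filter $\A(U)$ by the length of the leading term. By Lemma \ref{lem:leading}, the composite
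\[
\O_G(U)\ot\wedge(W)\to\gr\O_\G(U)\to\gr\A(U)\subset\O_G(U)\ot\wedge(W)
\]
is defined, and it is the identity. Lemma \ref{lem:gr}~(1) now applies. The last assertion follows by subtracting leading terms successively.
\end{proof}

\subsection{}
The next result says that \eqref{eq:system} can always be solved.

\begin{prop}\label{prop:PBW}
Let $(G,W,q)$ be a pair in which $W$ is a PBW module. For every affine open $U\subset G$, every module $M$ and every finite $n\ge1$, the map $\A^{\le n}(U,M)\to\A^{\le n-1}(U,M)$ is surjective.
\end{prop}
\begin{proof}
This is clear for $n\le2$. Let $n\ge3$, and assume the result in smaller lengths, for all base rings and pairs. Then each element of $\O(U)\ot\wedge^jW\ot M$, $j<n$, is the leading term of a function coming from $\A^{\le n-1}(U)\ot M$. By Lemma \ref{lem:leading}, every element of $\A^{\le n-1}(U,M)$ comes from this tensor product. So we may suppose $M=\k$.

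Let $Z$ be the cokernel of $(\mu_i):W^{\ot n}\to\bigoplus_iB_i$. For $f\in\A^{\le n-1}(U)$, let $o(f)\in\O(U)\ot Z$ be the class of the right-hand sides $(h_i(f))_i$ of \eqref{eq:system} in length $n$. Then $f$ extends if and only if $o(f)=0$. Up to sign, $o(f)$ is the class of the defect of any extension of $f$ to length $n$. Hence \eqref{eq:Leibniz} gives
\begin{equation}\label{eq:derivation}
o(ff')=f_0\,o(f')+f'_0\,o(f).
\end{equation}
The vanishing of $o(f)$ is local on $\Spec\k$. We may therefore assume that the unit section lies in an affine open set $U_0$.

\emph{Step 1: $o(f)(1)=0$ for every $f\in\A^{\le n-1}(U_0)$.} Write $h_i\in B_i$ for the value of $h_i(f)$ at $1$. The function $w\mapsto f(wv)$ is linear in $v$, so it is an element of $\A^{\le n-2}(U_0,W)$. By induction it extends to length $n-1$. The top term of the extension, evaluated at $1$, is a tensor $t'\in W^{\ot n}$ with $\mu_it'=h_i$ for $i\le n-2$. In the same way, $w\mapsto f(vw)$ gives $t''\in W^{\ot n}$ with $\mu_it''=h_i$ for $i\ge2$. In particular, $t'-t''\in L$.

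We claim that $h_1$ and $h_{n-1}$ have the same image in $W^{\ot n}/(N_1+N_{n-1})$. For $n=3$ this says that $f(q(v)\,v)=f(v\,q(v))$, which holds by (B2). For $n\ge4$ it says that
\[
f(q(v)\,b\,uu)=f(vv\,b\,q(u))
\]
for $u,v\in V(R)$ and any product $b$ of $n-4$ letters. As $f$ is Clifford in length $n-2$, both sides equal the coefficient of $\e\e'$ in $f(e^{\e q(v)}\,b\,e^{\e'q(u)})$. This proves the claim.

It follows that $t'-t''\in L\cap(N_1+N_{n-1})$. By (A2), $t'-t''=s'+s''$ with $s'\in L\cap N_1$ and $s''\in L\cap N_{n-1}$. The tensor $t=t'-s'=t''+s''$ satisfies $\mu_it=h_i$ for all $i$. Thus $o(f)(1)=0$.

\emph{Step 2: $o(f)=0$ for all $U$ and $f$.} It suffices to show that $o(f)(g)=0$ when $R$ is local and $g\in U(R)$. Extend the base ring to $R$, and let $\A_R^{\le n-1}$ be the resulting sheaf on $G_R$. The translate $f^g(w)=f(gw)$ is a section of this sheaf near the unit section, and $o(f^g)(1)=o(f)(g)$.

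Put $B=\A^{\le n-1}(U_0)\ot R$. Since $R$ is local, $f^g$ is defined on a principal open subset $\Omega$ of $(U_0)_R$ which contains the unit section. By induction, an equation defining $\Omega$ lifts to an even element $s\in B$. We obtain a superalgebra map
\[
B[s^{-1}]\to\A^{\le n-1}_R(\Omega).
\]
Again by induction, each element of $\O(\Omega)\ot\wedge^jW$, $j<n$, is the leading term of a function in its image. Since (A1) holds over $R$, Lemma \ref{lem:leading} shows that the map is surjective.

By \eqref{eq:derivation}, $o(-)(1)$ is an $R$-linear derivation on $B[s^{-1}]$. It vanishes on $B$ by Step 1, and hence on $B[s^{-1}]$. Therefore $o(f^g)(1)=0$.
\end{proof}

\subsection{}
Keep the hypothesis of Proposition \ref{prop:PBW}. Let $\X=\X(G,W,q)$ be the space underlying $G$, with the sheaf $\A$. For $m\ge1$, let $\A^{(m)}$ be the sheaf on $G^m$ of the functions of $m$ words which are Clifford in each word. They are multiplied by the same rule as before, the letters of all $m$ words being numbered consecutively.

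\begin{lemma}\label{lem:products}
$\X$ is a superscheme with $\X_{ev}=G$ and $\gr\O_\X=\O_G\ot\wedge(W)$. The product $\X^m$ is the space $G^m$ with the sheaf $\A^{(m)}$.
\end{lemma}
\begin{proof}
For affine $U$, Lemma \ref{lem:leading} and Proposition \ref{prop:PBW} show that the graded algebra of $\A(U)$ for the length filtration is $\O(U)\ot\wedge(W)$. This algebra is generated in degrees $0$ and $1$, and vanishes in high degrees. So the filtration is finite, and is given by the powers of the ideal generated by the odd elements.

Let $U_1,\dots,U_m$ be affine open sets, $B=\bigotimes_i\A(U_i)$, and $s\in B$ an even element. Let $\Omega\subset\prod_iU_i$ be the principal open set defined by the image of $s$. Taking the product of the values on the $m$ words gives a superalgebra map
\[
\varphi:B[s^{-1}]\to\A^{(m)}(\Omega).
\]
Filter the source by the powers of the ideal generated by the odd elements, and the target by total length. Put $E=\O(\Omega)\ot\wedge(W)^{\ot m}$. The graded algebra of the source is a quotient of $E$. That of the target is contained in $E$, by (A1) applied to each word in turn. The composite $E\to E$ is the identity. Hence $\varphi$ is bijective by Lemma \ref{lem:gr}~(1), and $\A^{(m)}$ restricts on $\prod_iU_i$ to the structure sheaf of $\Spec B$.
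\end{proof}

\begin{prop}\label{prop:X}
$\X(G,W,q)$ is a supergroup, functorial in the pair, and $\P(\X(G,W,q))\simeq(G,W,q)$ naturally.
\end{prop}
\begin{proof}
If $f$ is Clifford, then $(a,b)\mapsto f(ab)$ is Clifford in each word. This operation preserves products. By Lemma \ref{lem:products} it defines a morphism $\X^2\to\X$, which extends the multiplication of $G$. Both composites $\X^3\to\X$ pull $f$ back to $(a,b,c)\mapsto f(abc)$, and $f\mapsto f(1)$ is a two-sided unit. So $\X$ is a monoid.

A word $w$ of length $j$ gives the point $[w]:f\mapsto f[w]$ of $\X(R[\xi_1,\dots,\xi_j])$. If separate variables are used for $w$ and $w'$, then $[w][w']=[ww']$. By Lemma \ref{lem:products}, the $R[\xi]$-points of $\X$ are exactly the $[gv]$. They form the group $G(R)\ltimes V(R)$. Hence the morphism $(a,b)\mapsto(a,ab)$ of $\X^2$ is bijective on $R[\xi]$-points, and it is an isomorphism by Lemma \ref{lem:gr}~(2). Therefore $\X$ is a supergroup. Its odd cotangent module is $W$, with the given action, and $e^{\xi v}=[v]$.

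Finally,
\[
f(e^{\xi v}e^{\eta v})=f(1)+(\xi+\eta)f(v)+\xi\eta f(vv)=f\big(e^{(\xi+\eta)v}e^{\xi\eta q(v)}\big),
\]
because $f(vv)=f(q(v))$. So \eqref{eq:q} returns the given $q$. A morphism of pairs induces a monoid map on words, along which Clifford functions pull back. This gives functoriality and naturality.
\end{proof}

\subsection{}
We can now prove result (I).

\begin{theorem}\label{thm:main}
Let $\k$ be any commutative ring. The functors $\P$ and $\X$ are quasi-inverse equivalences between the supergroups for which $W$ is a PBW module and the Harish-Chandra pairs for which $W$ is a PBW module. Algebraic supergroups correspond to algebraic pairs.
\end{theorem}
\begin{proof}
In view of Proposition \ref{prop:X}, it remains to prove that $\X(\P(\G))\simeq\G$ naturally. Lemma \ref{lem:Taylor} gives a natural isomorphism of superschemes, with comorphism $\tau$. Its product with itself has as comorphism the map $\O_{\G\times\G}\to\A^{(2)}$ defined by the same rule as $\tau$, applied to two words. Indeed, the two maps agree on functions pulled back from either factor. That rule sends the pull-back of $f$ along the multiplication of $\G$ to $(a,b)\mapsto\tau f(ab)$. Hence the isomorphism preserves multiplication. For the last assertion see Section \ref{subsec:tangent}.
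\end{proof}

\section{Flat supergroups}\label{sec:flat}

\subsection{}
The splitting, which is assumed in \cite{MS,G}, is now a consequence. The product formula in the proof is a basis-free form of the one in \cite{G}.

\begin{prop}\label{prop:split}
Let $\G$ be a supergroup for which $W$ is a direct summand of a finite direct sum of cyclic modules. Then there is a unit-preserving, left $G$-equivariant isomorphism of superschemes
\[
G\times\Spec\wedge(W)\simeq\G.
\]
This applies whenever $W$ is projective, and to every supergroup over a Dedekind domain.
\end{prop}
\begin{proof}
Write $\mathrm{id}_W=\varphi_1+\dots+\varphi_r$, where the image of each $\varphi_i$ lies in a cyclic submodule. Regard $W$ as an odd square-zero ideal in $\k\oplus W$. The kernel of $\G(\k\oplus W)\to\G(\k)$ is the additive group $\Hom(W,W)$. Let $d$ be the point given by $\mathrm{id}_W$.

Each $\varphi_i$ extends to a superalgebra map $\k\oplus W\to\wedge(W)$, which carries $d$ to a point $d_i\in\G(\wedge(W))$. The product $d_1\cdots d_r$ is congruent to $d$ modulo $\wedge^{\ge2}W$. View it as a morphism $s:\Spec\wedge(W)\to\G$. Then $(g,u)\mapsto g\,s(u)$ is bijective on $R[\xi]$-points, and Lemma \ref{lem:gr}~(2) applies.
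\end{proof}

\subsection{}
Flatness of $\G$ turns out to force the hypothesis of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:flat}
Let $\k$ be any commutative ring. A supergroup $\G$ is flat if and only if $G$ and $W$ are flat. The functor $\P$ is an equivalence between the flat supergroups and the Harish-Chandra pairs with $G$ and $W$ flat.
\end{theorem}
\begin{proof}
The second assertion follows from the first, by Theorem \ref{thm:main} and Proposition \ref{prop:examples}~(2). If $G$ and $W$ are flat, then $\gr\O_\G=\O_G\ot\wedge(W)$ is flat, and so is $\O_\G$.

Conversely, let $\G$ be flat. We may suppose that $\k$ is local, with maximal ideal $\m$. Let $U$ be an affine open set containing the unit section, and put $A=\O_\G(U)$, $I=\I(U)$. Choose $w_1,\dots,w_r\in W$ which lift a basis of $W/\m W$. Choose odd elements $\theta_i\in I$ which lift $1\ot w_i$ under \eqref{eq:conormal}. Since $I$ is nilpotent, the $\theta_i$ generate it. Hence $I^{r+1}=0$.

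Put $\theta=\theta_1\cdots\theta_r$. The $\k$-linear map $A\to W^{\ot r}$, $f\mapsto(\tau f)_r(1)$, sends $\theta$ to $\alt_r(w_1\wedge\dots\wedge w_r)$. This is non-zero modulo $\m$, so $\theta\notin\m A$.

Suppose that $\sum_i\lambda_iw_i=0$ with $\lambda_i\in\k$. Then $\sum_i\lambda_i\theta_i\in I^2$. Multiplying by $\prod_{j\ne i}\theta_j$ gives $\lambda_i\theta\in I^{r+1}=0$. As $A$ is flat, $\theta\in\operatorname{Ann}(\lambda_i)A$. Therefore $\operatorname{Ann}(\lambda_i)\not\subset\m$, that is, $\lambda_i=0$. Thus $W$ is free. By Proposition \ref{prop:split}, $\O_G$ is a direct summand of $\O_\G$ as a sheaf of $\k$-modules, so $G$ is flat.
\end{proof}

\begin{rem}
If the flat supergroup $\G$ is locally of finite presentation, then $W$ is finitely presented and flat, hence projective. So $\G$ splits as in Proposition \ref{prop:split}. Also, supergroups and pairs glue over Zariski coverings of the base, compatibly with $\P$. Theorems \ref{thm:main} and \ref{thm:flat} therefore hold over any base scheme, with $W$ a quasi-coherent module of finite type.
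\end{rem}

\section{The rings over which the equivalence is unrestricted}\label{sec:rings}

\subsection{}
We show that both (A1) and (A2) are forced by the equivalence.

\begin{theorem}\label{thm:criterion}
For a commutative ring $\k$ the following are equivalent.
\begin{itemize}
\item[(i)] $\P:\mathsf{SG}\to\mathsf{HCP}$ is an equivalence.
\item[(ii)] $\P$ is an equivalence between algebraic supergroups and algebraic pairs.
\item[(iii)] Every $\k$-module is a PBW module.
\end{itemize}
\end{theorem}

Theorem \ref{thm:main} gives (iii)$\Rightarrow$(i), and Section \ref{subsec:tangent} gives (i)$\Rightarrow$(ii). The next three lemmas prove (ii)$\Rightarrow$(iii). In each proof, passage to filtered colimits allows us to take $W$ and $M$ finitely generated. We write $\mathbf V=\Spec\wedge(W)$ for the additive supergroup $\Lambda\mapsto\Hom(W,\Lambda_1)$.

\begin{lemma}\label{lem:inj}
Suppose that $M\ot\wedge^nW\to M\ot W^{\ot n}$ is not injective for some $W$, $M$ and $n$. Then there are two algebraic supergroups with isomorphic Harish-Chandra pairs, of which exactly one is commutative. In particular, (ii) fails.
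\end{lemma}
\begin{proof}
Take $n\ge2$ minimal, and let $z\ne0$ lie in the kernel. For $0<a<n$, the coproduct of $\wedge(W)$ sends $z$ to an element of $M\ot\wedge^aW\ot\wedge^{n-a}W$. Its image in $M\ot W^{\ot n}$ is zero, so it is zero by minimality.

Thus $z$ is a bi-additive morphism $\Spec S(M)\times\mathbf V\to\mathbf L$, where $\mathbf L$ is the additive line of the same parity as $n$. Give $\Spec S(M)\times\mathbf V\times\mathbf L$ the product
\[
(m,u,l)(m',u',l')=(m+m',\ u+u',\ l+l'+z(m,u')).
\]
This algebraic supergroup is not commutative, since $z\ne0$. As $n\ge2$, the term $z(m,u')$ vanishes for $u'=\xi v$, and it also vanishes for $m=0$. So it does not affect the even part, the action or $q$. The pair is therefore that of the direct product.
\end{proof}

\begin{lemma}\label{lem:A1}
If (ii) holds, every module satisfies (A1).
\end{lemma}
\begin{proof}
Injectivity holds by Lemma \ref{lem:inj}. We prove exactness in the middle by induction on $n$. Let $t\in M\ot W^{\ot n}$ be killed by all $\mu_i$. By induction, $t$ comes from some $t'\in M\ot\wedge^{n-1}W\ot W$. Put
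\[
D=\k x\oplus\bigoplus_{0\le j<n}M\ot\wedge^jW=D_0\oplus D_1,
\]
graded by the parity of $j$, the free generator $x$ having the parity of $n$. Define $\rho:D\to D\ot W$ by $\rho(x)=t'$, and by the coproduct maps $\wedge^jW\to\wedge^{j-1}W\ot W$ on the other summands. The $n$-th iterate of $\rho$ sends $x$ to $t$.

The composite $D\to D\ot W\ot W\to D\ot S^2W$ is zero. For $x$ this follows from $\mu_{n-1}t=0$ and the injectivity already proved. So if we put $y\cdot v=(y\ot v)\circ\rho$ for $y\in\Hom(D,R)$ and $v\in V(R)$, then $(y\cdot v)\cdot v=0$. Hence the formulas
\begin{gather*}
G(R)=\Hom(D_0,R),\qquad V'(R)=V(R)\oplus\Hom(D_1,R),\\
(v,y)^g=(v,\,y+g\cdot v),\qquad q(v,y)=y\cdot v
\end{gather*}
define an algebraic pair, with $G$ additive. By (ii) it is $\P(\G)$ for some algebraic $\G$, and the inclusion $V\subset V'$ comes from a homomorphism $\mathbf V\to\G$.

Conjugation makes the cotangent supermodule $\mathfrak d=D\oplus W$ of $\G$ a right $\wedge(W)$-comodule. Let $\rho_j:\mathfrak d\to\mathfrak d\ot\wedge^jW$ be the components of the coaction. For homogeneous $y\in\Hom(\mathfrak d,R)$ and $v\in V(R)$ we have, in the convolution algebra,
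\[
(y\ot v)\circ\rho_1=yv-(-1)^{|y|}vy.
\]
By Remark \ref{rem:compare}, this is $-v\triangleleft y$ for even $y$, and $q(y+v)-q(y)-q(v)$ for odd $y$. Therefore $\rho_1$ is $\rho$ on $D_0$, $-\rho$ on $D_1$, and zero on $W$.

By coassociativity, $(\mathrm{id}\ot\alt_n)\circ\rho_n$ is the $n$-th iterate of $\rho_1$. Thus the component of $\rho_n(x)$ in $M\ot\wedge^nW$ has antisymmetrization $\pm t$.
\end{proof}

\begin{lemma}
If (ii) holds, every module satisfies (A2).
\end{lemma}
\begin{proof}
Let $n\ge4$ and $t\in L\cap(N_1+N_{n-1})$. For $0\le a<n$ put $T_a=\Hom(W^{\ot a},R)$, so that $T_1=V(R)$. For $2\le a<n$ let $J_a\subset T_a$ consist of the forms that vanish on the image of $\alt_a$. Put
\[
E=\bigoplus_{a<n}T_a\oplus Rc,\qquad J=\bigoplus_{2\le a<n}J_a\oplus Rc,
\]
where $c$ has degree $n$. Give $E$ a graded, non-associative product with unit $1\in T_0$ as follows. For $x\in T_a$ and $y\in T_b$ with $a,b\ge1$, set
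\[
xy=\begin{cases}
x\ot y&\text{if }a+b<n,\\
(x\ot y)(t)\,c&\text{if }a=1,\ b=n-1,\\
0&\text{otherwise.}
\end{cases}
\]
Then $J$ is a two-sided ideal, and $v^2\in J$ for $v\in T_1$.

For homogeneous $x,y,z$ of positive degree, $x(yz)-(xy)z$ is zero unless $x\in T_1$ and the degrees add up to $n$. In that case it equals $(x\ot y\ot z)(t)\,c$. It has the following properties.
\begin{itemize}
\item[(a)] It vanishes if $x\in J$ or $y\in J$.
\item[(b)] It vanishes if $x=y\in T_1$ and $z\in J$.
\end{itemize}
For (a), the places occupied by $y$ lie among $2,\dots,n-1$. Since $t\in L$, Lemma \ref{lem:A1} shows that $t$ is an antisymmetrization in those places, so $y\in J$ kills it. For (b), note that $\mu_1t$ is killed by $\mu_3,\dots,\mu_{n-1}$. By Lemma \ref{lem:A1} it comes from $S^2W\ot\wedge^{n-2}W$, so $z\in J$ kills it.

By (a), (b) and $n\ge4$, the subalgebra $R+Rv+J$ is associative for each $v\in T_1$. Let $J^{+}$ and $J^{-}$ be the even and odd parts of $J$, and put
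\[
G(R)=1+J^{+},\qquad V'(R)=T_1\oplus J^{-},\qquad y^g=g^{-1}yg,\qquad q(y)=y^2.
\]
Each $J_a$ is of the form $\Hom(\operatorname{Coker}\alt_a,R)$, so $G$ is affine of finite type and $V'=\Hom(W',-)$ with $W'$ finitely generated. The action axiom, (B1) and (B2) each involve only one element of $V'(R)$. They therefore hold in one of the associative subalgebras above. We have obtained an algebraic pair.

By (a), the words of this pair act on $E$ by successive left multiplications. For a word $w$ of length $<n$, let $f(w)$ be the coefficient of $c$ in $w\cdot1$. If $b$ is a word of length $<n-2$, the component of $b\cdot1$ of degree $n-2$ lies in $J$. So (a) and (b) give $y(y(b\cdot1))=y^2(b\cdot1)$ for $y\in V'(R)$. Hence $f\in\A^{\le n-1}(G)$.

By (ii) the pair comes from a supergroup. By Lemmas \ref{lem:A1} and \ref{lem:Taylor}, $f$ extends to a Clifford function in length $n$. Restrict the top term of the extension to $g=1$ and to letters in $T_1$, obtaining $s\in W^{\ot n}$. Then $\mu_is$ is the function $f(v_1\cdots q(v_i)\cdots v_n)$. By the definition of the product, this is $0$ for $i=1$, and $\mu_it$ for $i\ge2$. Thus $s\in L\cap N_1$ and $t-s\in L\cap N_{n-1}$.
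\end{proof}

This completes the proof of Theorem \ref{thm:criterion}.

\subsection{}
Proposition \ref{prop:examples}~(3) gives a sufficient condition for (iii). Here is a necessary one.

\begin{prop}\label{prop:three}
Let $\m$ be a maximal ideal whose residue field $F$ has characteristic $p>0$. Suppose that $\k_\m$ has an ideal $\mathfrak a$ with $\dim_F\mathfrak a/\m\mathfrak a\ge3$. Then there are modules $W$ and $M$ for which $M\ot\wedge^pW\to M\ot W^{\ot p}$ is not injective.
\end{prop}
\begin{proof}
Modules over $\k_\m/\m\mathfrak a$ have the same tensor and exterior products over that ring as over $\k$. So we may assume that $\k$ is local, and contains an ideal $\mathfrak b=Fx\oplus Fy\oplus Fz$ killed by $\m$.

Let $U=F^p$, and let $\gamma$ permute its basis cyclically. Let $H$ be a free module of rank $3p$, and identify $\overline H=H/\m H$ with $U^{\oplus3}$. For $u\in U$, write $u_i$ for its copy in the $i$-th summand. Let $K\subset\mathfrak bH=\mathfrak b\ot_F\overline H$ be spanned by the elements
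\[
y\,u_1-x\,u_2,\qquad z\,u_2-y\,u_3,\qquad x\,u_3-z\,(\gamma u)_1\qquad(u\in U),
\]
and put $W=H/K$. The cokernel of $\alt_p$ is finitely presented. So if $\alt_p$ stays injective after every tensoring, it has a retraction \cite[Tag 058L]{St}. Suppose that it does.

Lift the retraction to a map $H^{\ot p}\to\wedge^pH$. Its reduction $r:\overline H^{\ot p}\to\wedge^p\overline H$ is a retraction of $\alt_p$. The lift acts as $\mathrm{id}\ot r$ on $\mathfrak b\ot_F\overline H^{\ot p}$. Hence $\mathrm{id}\ot r$ carries the relations of $W^{\ot p}$ into those of $\wedge^pW$.

Now read $x,y,z$ as coordinates on $\mathbb P^2_F$, and let $\mathscr F$ be the cokernel of $K\ot\O(-1)\to\overline H\ot\O$. By the last observation, $r$ induces a retraction of $\wedge^p\mathscr F\to\mathscr F^{\ot p}$. On each coordinate line, $\mathscr F$ is isomorphic to $U\ot\O(1)$, by sending $(u_1,u_2,u_3)$ to
\[
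(xu,\,yu,\,0)\ \text{ on }z=0,\qquad(0,\,yu,\,zu)\ \text{ on }x=0,\qquad(xu,\,0,\,z\gamma u)\ \text{ on }y=0.
\]
So on each line the retraction is a constant linear map $U^{\ot p}\to\wedge^pU$. The identifications agree at $(1:0:0)$ and $(0:1:0)$, and differ by $\gamma$ at $(0:0:1)$. The three constant maps therefore coincide with a single retraction $r_0$, and
\[
r_0\circ\gamma^{\ot p}=\det(\gamma)\,r_0=r_0.
\]

Apply $r_0$ to the antisymmetrization of the wedge of the basis of $U$. The $p!$ resulting terms are constant on the free orbits of $\langle\gamma\rangle$, which have $p$ elements. Their sum is zero, contradicting $r_0\circ\alt_p=\mathrm{id}$.
\end{proof}

Recall that $\k$ is \emph{normal} if its localizations at prime ideals are integrally closed domains. It need not be Noetherian.

\begin{theorem}\label{thm:normal}
Let $\k$ be normal. Then $\P:\mathsf{SG}\to\mathsf{HCP}$ is an equivalence if and only if $\k_\m$ is a valuation ring for every maximal ideal $\m$ of positive residue characteristic. If this condition fails, there are non-isomorphic algebraic supergroups with isomorphic Harish-Chandra pairs.
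\end{theorem}
\begin{proof}
A local ring of residue characteristic zero contains $\mathbb{Q}$. So the condition is sufficient, by Proposition \ref{prop:examples}~(3) and Theorem \ref{thm:criterion}.

Suppose that it fails at $\m$. Choose non-zero $a,b\in\k_\m$ such that neither $u=a/b$ nor $u^{-1}$ lies in $\k_\m$, and put $\mathfrak a=(a,b)^2$. We claim that $a^2,ab,b^2$ are linearly independent modulo $\m\mathfrak a$; this is the classical argument of \cite[Theorem 67]{Ka}.

Otherwise $\alpha u^2+\beta u+\delta=0$ with $\alpha,\beta,\delta\in\k_\m$, one of them a unit. If $\alpha$ or $\delta$ is a unit, then $u$ or $u^{-1}$ is integral, a contradiction. So $\beta$ is a unit. The element $\alpha u$ is integral, and hence lies in $\k_\m$. If it is a unit, then $u^{-1}\in\k_\m$. If it is not, then $u=-\delta/(\alpha u+\beta)\in\k_\m$. This proves the claim.

Now apply Proposition \ref{prop:three} and Lemma \ref{lem:inj}.
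\end{proof}

\begin{corollary}
Over a Dedekind domain, a Pr\"ufer domain or a $\mathbb{Q}$-algebra, all supergroups are classified by their Harish-Chandra pairs. This fails, already for algebraic supergroups, over every Noetherian ring which has a maximal ideal of height $\ge2$ and positive residue characteristic, such as $\mathbb{Z}[t]$ or $\mathbb{F}_p[s,t]$.
\end{corollary}
\begin{proof}
The first assertion follows from Proposition \ref{prop:examples}~(3) and Theorem \ref{thm:criterion}. For the second, $\dim_F\m^j/\m^{j+1}$ is unbounded when $\m$ has height $\ge2$. So Proposition \ref{prop:three} and Lemma \ref{lem:inj} apply.
\end{proof}

\begin{rem}\label{rem:infinite}
The assumption that $\I$ is of finite type cannot be weakened to the finite generation of $W$. Take $W$, $M$ as in Proposition \ref{prop:three} over $\mathbb{F}_3[x,y,z]/(x,y,z)^2$, and extend the base by the square-zero ideal $M$. We obtain an $\mathbb{F}_3$-algebra $\k'$, a finitely generated $\k'$-module $W'$, and a non-zero element $\omega\in\wedge^3W'$ killed by $\alt_3$. Since $2$ is invertible, $\omega$ is primitive in $B=\wedge_{\k'}(W')$.

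Let $A$ be a Hopf superalgebra over an $\mathbb{F}_3$-algebra $\k$, generated by odd primitives, and let $\theta$ be one of the generators. Then
\[
A'=(A\ot_{\mathbb{F}_3}B)/(\theta-\omega)
\]
is a Hopf superalgebra of the same kind over $\k\ot_{\mathbb{F}_3}\k'$, in which $\theta$ is a sum of products of three odd elements. The map $A\to A'$ is injective, because the self-injective algebra $\mathbb{F}_3[\omega]$ is a direct summand of $B$ as a module over itself.

Start from $\mathbb{F}_3[\theta]$ and iterate, so that every generator is eventually treated. The colimit represents a non-trivial affine group superscheme with $G=1$ and $W=0$. It is not algebraic, so this is consistent with the result of \cite{MS2} recalled in the Introduction.
\end{rem}

\end{document}
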